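\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Sharp limits on the effect of degree heterogeneity on the stability of directed complex networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stability of a large system of randomly interacting components is decided by the leading eigenvalue of a random matrix. When reciprocal interactions have correlation $\Gamma\neq0$, existing formulae for the effect of network degree heterogeneity on this eigenvalue are perturbative. They predict that heterogeneity stabilises only if $\Gamma<1-\sqrt2$. Here we treat arbitrary degree distributions without an expansion. We prove that the leading eigenvalue of a well-connected random network has a deterministic limit, and we derive an optimal bound on that limit in terms of the degree variance. We show that heterogeneity can stabilise if and only if $\Gamma<0$ and the scaled mean interaction is smaller than the scaled standard deviation. For interactions of zero mean, no degree distribution raises the critical interaction strength by more than a factor $1+|\Gamma|$. A solvable family of networks shows that the resulting universal factor of two cannot be improved. We find the optimal gain asymptotically as $\Gamma\to0^-$ and as $\Gamma\to-1$. In both limits it is achieved by a degree distribution with a $k^{-5/2}$ tail.
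\end{abstract}
\maketitle

\section{Introduction}
Random matrix theory relates the stability of an equilibrium to a few statistics of the interactions between components. It is used in this way in ecology \cite{may,allesina} and in the theory of neural networks \cite{scs}. When all components are statistically equivalent, the elliptic law \cite{sommers} and its outlier \cite{orourke} give a complete answer. In most networks, however, some nodes have many more links than others.

If the weights $a_{ij}$ and $a_{ji}$ are uncorrelated, the effect of this heterogeneity is captured by second moments of the degrees \cite{yan,neri,baron}. The correlated case is harder. Yan, Martinez and Liu \cite{yan} found numerically that heterogeneity destabilises mixtures of competition and mutualism, whereas a moderate amount can stabilise predator--prey systems. Baron \cite{baron} used the replica method to derive implicit equations for the spectrum of a well-connected network with any degree distribution and any reciprocal correlation $\Gamma$. Expanding about a homogeneous network, he found that heterogeneity moves the edge of the bulk inwards when $\Gamma<1-\sqrt2$. Poley, Galla and Baron \cite{poley} extended the expansion to general element-specific statistics.

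Related boundary equations have since been obtained for products of deterministic and invariant random matrices \cite{bousseyroux}. On the rigorous side, Erd\H{o}s, Kr\"uger and Renfrew \cite{ekr} confined the eigenvalues of dense matrices with correlated pairs to a deterministic region, whose rightmost point is real if the correlations are non-negative. Recent work also treats directed inhomogeneous graphs \cite{hazra} and correlated pairs with doubly stochastic variance profiles \cite{hansong}. To our knowledge, it has remained open how far a degree distribution can move the leading eigenvalue, and in which direction.

In this work, we address this question for the ensemble of Ref.~\cite{baron}. We determine exactly when heterogeneity can stabilise, and find that the threshold is $\Gamma=0$. At given degree variance, we find both the infimum and the supremum of the leading eigenvalue, except for the infimum in one regime. There we find it exactly for small variance and bound it in general. We also prove that the quantity being bounded is the limit of the leading eigenvalue of the random network itself. Neither replicas nor the annealed approximation are needed.

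Section~\ref{sec:ens} defines the ensemble, and Section~\ref{sec:calc} identifies its leading eigenvalue. Section~\ref{sec:gen} gives the bounds at fixed heterogeneity. Section~\ref{sec:opt} optimises over all degree distributions. We draw the consequences for stability in Section~\ref{sec:app} and discuss open questions in Section~\ref{sec:out}. The proofs are in the Supplemental Material (SM).

\section{Random matrix ensemble}\label{sec:ens}
\subsection{Network and weights}
We consider $N$ nodes with expected degrees $k_i=px_i$, where $N^{-1}\sum_ix_i=1$. Each pair $i<j$ is linked independently with probability $k_ik_j/(pN)$ \cite{chunglu}. Linked pairs carry the weights
\begin{equation}
(a_{ij},a_{ji})=\frac{\mu}{p}(1,1)+\frac{\sigma}{\sqrt p}(u_{ij},u_{ji}),
\end{equation}
and all other elements vanish. The real pairs $(u_{ij},u_{ji})$ are independent and identically distributed, with unit variances and correlation $\Gamma\in(-1,1)$. We assume that their distribution has a bounded density and sub-Gaussian tails, and that it is unchanged when both signs are reversed. Gaussian pairs are one example.

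We take $N\to\infty$ with $N^\epsilon\le p\le N/K^2$, and with each $x_i$ either zero or in $[1/K,K]$. The constants $\epsilon>0$ and $K$ are arbitrary but fixed. Broad distributions are reached by letting $K$ grow afterwards.

\subsection{Degree heterogeneity}
Let $\gamma$ be the distribution of the scaled degree $x=k/p$, and let angular brackets denote averages over $\gamma$. The degree heterogeneity is $s^2=\av{(x-1)^2}$, and we write
\begin{equation}
m=\av{x^2}=1+s^2 .
\end{equation}
For a homogeneous network ($s=0$), the leading eigenvalue is \cite{sommers,orourke}
\begin{equation}
\Lambda_0(\mu,\sigma)=
\begin{cases}(1+\Gamma)\sigma,&\mu\le\sigma,\\ \mu+\Gamma\sigma^2/\mu,&\mu>\sigma.\end{cases}
\end{equation}

\section{Calculating the leading eigenvalue}\label{sec:calc}
For complex $\omega$, define
\begin{equation}
g(x)=\frac{x}{\omega-\Gamma\sigma^2xA},\qquad
A=\av{g},\qquad B=\av{xg},\qquad q=\sigma^2\av{|g|^2}.\label{eq:sc}
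\end{equation}
We take the solution with $A\sim1/\omega$ at infinity (see SM Section~\ref{sm:prop}). In this notation, the equations of Ref.~\cite{baron} read $q=1$ for the boundary of the bulk and $\mu B=1$ for an outlier. Let $\alpha$ be the largest real part on that boundary, and set
\begin{equation}
\Lambda[\gamma]=\max\big(\{\alpha\}\cup\{\re\omega:\ \re\omega>\alpha,\ \mu B(\omega)=1\}\big).
\end{equation}
Non-real solutions are included.

\medskip\noindent\textbf{Result 1.} \emph{Let $\gamma_N$ be the empirical distribution of the $x_i$, and let $\lambda_i$ be the eigenvalues of $a$. Then $\max_i\re\lambda_i-\Lambda[\gamma_N]\to0$ in probability.}
\medskip

This is proved in SM Section~\ref{sm:conv}. The proof shows both that no eigenvalue lies appreciably beyond $\Lambda$ and that some eigenvalue approaches it. The second fact is what turns a lower bound on $\Lambda$ into a statement about instability.

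\section{General results}\label{sec:gen}
\subsection{A universal bound}
At $\Gamma=0$, heterogeneity simply replaces $(\mu,\sigma^2)$ by $(m\mu,m\sigma^2)$ \cite{baron}. For other values of $\Gamma$, this rule becomes an optimal inequality (SM Section~\ref{sm:univ}).

\medskip\noindent\textbf{Result 2.} \emph{For every degree distribution,}
\begin{equation}
\Lambda\ge\Lambda_0(m\mu,\sqrt m\,\sigma)\quad\text{if }\Gamma\ge0,\qquad\quad
\Lambda\le\Lambda_0(m\mu,\sqrt m\,\sigma)\quad\text{if }\Gamma\le0.\label{eq:univ}
\end{equation}
\emph{Equality holds when a fraction $1/m$ of the nodes have degree $mp$ and the rest are isolated. If $\Gamma>0$, then $\Lambda$ is unbounded above at every fixed $s>0$.}
\medskip

For $\mu\le0$, for example, $\Lambda$ lies above $(1+\Gamma)\sigma\sqrt{1+s^2}$ when the correlation is positive and below it when the correlation is negative.

\subsection{The most stable network of given heterogeneity}
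Let $\Lambda_{\min}(s)$ be the infimum of $\Lambda$ over distributions of heterogeneity $s^2$. The following is proved in SM Sections~\ref{sm:hub}--\ref{sm:two}.

\medskip\noindent\textbf{Result 3.} \emph{Let $\Gamma<0$.}

(a) \emph{$\Lambda_{\min}(s)$ is a non-increasing function of $s$.}

(b) \emph{If $\mu\ge\sigma$, then $\Lambda_{\min}(s)=\mu+\Gamma\sigma^2/\mu$ for every $s$.}

(c) \emph{If $\mu<\sigma$, let $T$ be the real root of $T^3+(1-\Gamma)T=|\Gamma|s$. Then}
\begin{equation}
\Lambda_{\min}(s)\ge\sigma\sqrt{1+T^2}\,(1+\Gamma-T^2).\label{eq:min}
\end{equation}
\emph{There is an $s_0(\Gamma)>0$ such that equality holds whenever $s\le s_0$ and $\mu\sqrt m\le\sigma$. Moreover, $\Lambda_{\min}(s)<(1+\Gamma)\sigma$ for every $s>0$.}
\medskip

Equality in Eq.~\eqref{eq:min} is attained by a dichotomous distribution. With $n=1+T^2$ and $\ell=1+\Gamma-T^2$, its two scaled degrees are the roots of
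\begin{equation}
P(x)=\Gamma^2x^2-n(n+\Gamma\ell)x+n^2\ell,\label{eq:P}
\end{equation}
and their weights are fixed by $\av{x}=1$. As $s\to0$, the roots tend to $1$ and $(1+\Gamma)/\Gamma^2$.

We can now compare with perturbation theory. For $\mu<\sigma$, write $\Lambda=(1+\Gamma)\sigma(1+\chi s^2)$. As $s\to0$, the extreme values of $\chi$ tend to
\begin{equation}
-\frac{\Gamma^2}{2(1-\Gamma^2)}\ \text{ and }\ \frac12\quad(\Gamma<0),\qquad\quad
\frac12\ \text{ and }\ \infty\quad(\Gamma>0).
\end{equation}
The value $\chi=(1+2\Gamma-\Gamma^2)/2$ of Ref.~\cite{baron}, which changes sign at $\Gamma=1-\sqrt2$, lies between them. It describes networks in which all degrees are close to $p$. A small variance alone does not guarantee this.

\subsection{Oscillatory instabilities}\label{sec:osc}
For $\Gamma<0$, the leading eigenvalue cannot be found by looking only on the real axis, as in Eq.~(13) of Ref.~\cite{baron}. Suppose that all the heterogeneity is carried by a small fraction of hubs of scaled degree $x_h$. As $x_h\to\infty$, the real edge of the bulk is at most $(1+\Gamma)\sigma+o(1)$, but
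\begin{equation}
\alpha\ge\tfrac12(1+\Gamma)\sigma s-o(1)\label{eq:osc}
\end{equation}
(SM Section~\ref{sm:hub}). For $s>2$, the rightmost part of the bulk is therefore off the real axis. Similar behaviour has been seen in simulations \cite{yan} and in sparse predator--prey networks \cite{mambuca}. All of our bounds allow for it.

\section{Unrestricted degree heterogeneity}\label{sec:opt}
We now take $\Gamma<0$ and $\mu\le0$, and let $\Lambda_{\rm opt}$ be the infimum of $\Lambda$ over all degree distributions. The following is proved in SM Section~\ref{sm:opt}.

\medskip\noindent\textbf{Result 4.} \emph{For $-1<\Gamma<0$,}
\begin{equation}
\frac{1+\Gamma}{1-\Gamma}\le\frac{\Lambda_{\rm opt}}{\sigma}\le\frac{1+\Gamma}{\max\{1,2\sqrt{|\Gamma|}\}}.\label{eq:opt}
\end{equation}
\emph{The lower bound holds for all $\mu$. As $\Gamma\to0^-$,}
\begin{equation}
\frac{\Lambda_{\rm opt}}{\sigma}=1+\Gamma-\frac{8\sqrt2}{3\pi}|\Gamma|^{3/2}+o(|\Gamma|^{3/2}).\label{eq:weak}
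\end{equation}

The ratio of the two bounds in Eq.~\eqref{eq:opt} never exceeds $5/4$, and it is $1+O[(1+\Gamma)^2]$ as $\Gamma\to-1$. The lower bound has a simple origin. Stability at every frequency constrains the phase of $A$ along a vertical line, and a Kramers--Kronig relation converts this into a constraint on its modulus.

\subsection{A solvable family of networks}
The upper bound comes from a family that can be solved at every $s$. Let $r=s/\sqrt{1+s^2}$ and $x=1/(r\xi)$, where $\xi$ has the semicircular distribution of unit variance centred at $r+1/r$. This distribution has heterogeneity $s^2$. In terms of $\zeta=\zeta_x+i\zeta_y=r\omega/\sigma$, the boundary of the bulk lies on the quartic curve
\begin{equation}
\big[(1+\Gamma)^2+4\Gamma\zeta_x^2\big]\big[(1-\Gamma)^2-4\Gamma\zeta_y^2\big]
=\frac{(1+|\zeta|^2)\,|\zeta-\Gamma\bar\zeta|^2}{s^2(1+s^2)}.\label{eq:quartic}
\end{equation}
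For $s\to0$, we recover the elliptic law. For $s\to\infty$, the degree distribution tends to
\begin{equation}
\gamma(x)=\frac{\sqrt{4x-1}}{2\pi x^3},\qquad x\ge\frac14,
\end{equation}
and the curve degenerates into the vertical lines $\re\omega=\pm\sigma(1+\Gamma)/(2\sqrt{|\Gamma|})$. These networks are asymptotically optimal as $\Gamma\to-1$.

\subsection{Weak correlations}
Eq.~\eqref{eq:weak} is approached by adding hubs to a homogeneous network. The hubs have $x\ge1/(2\Gamma^2)$ and a density just below $(2/\pi)|\Gamma|^{1/2}x^{-5/2}$. The same degree exponent thus appears at both ends of the range of $\Gamma$.

\section{Applications: When can heterogeneity stabilise?}\label{sec:app}
Consider the linearised dynamics $\dot y_i=-y_i+\sum_ja_{ij}y_j$ of an ecosystem or a neural network. By Result 1, a large system is stable with high probability if $\Lambda<1$, and unstable if $\Lambda>1$. We call a degree distribution stabilising if $\Lambda<\Lambda_0(\mu,\sigma)$.

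Since $\Lambda_0(m\mu,\sqrt m\sigma)\ge\sqrt m\,\Lambda_0(\mu,\sigma)$, Result 2 shows that any heterogeneity is strictly destabilising for $\Gamma\ge0$. This proves, for the present ensemble, the trend observed in Ref.~\cite{yan}. Together with Result 3, it gives
\begin{equation}
\text{a stabilising degree distribution exists}\iff\Gamma<0\ \text{ and }\ \mu<\sigma .
\end{equation}
When one exists, one can be found at every $s>0$.

The benefit is limited, however. For $\mu=0$, a homogeneous network loses stability at $\sigma=1/(1+\Gamma)$. By Result 4, no degree distribution multiplies this critical value by more than $1+|\Gamma|<2$, and factors arbitrarily close to $2$ occur as $\Gamma\to-1$. For the predator--prey weights of Ref.~\cite{allesina}, which have $\Gamma=-2/\pi$, the best possible factor lies between $1.59$ and $1.64$.

\section{Outlook}\label{sec:out}
We have replaced the small-heterogeneity analysis of stability by bounds that hold for every degree distribution. One optimisation problem remains partly open. For $\Gamma<0$ and $\mu<\sigma$, we have not found $\Lambda_{\min}(s)$ exactly beyond small $s$, nor $\Lambda_{\rm opt}$ at intermediate $\Gamma$.

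Result 1 also requires a mean degree that grows as a power of $N$, and degrees comparable to the mean. It would be useful to know what survives at finite mean degree, and whether degree--degree correlations allow a gain larger than two.

\clearpage
\begin{center}\Large Supplemental Material\end{center}
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Overview}
Section~\ref{sm:prop} collects the properties of Eqs.~\eqref{eq:sc} that we need. Section~\ref{sm:fixed} proves Results 2 and 3, Section~\ref{sm:opt} proves Result 4, and Section~\ref{sm:conv} proves Result 1. Dividing $a$ by $\sigma$, we set $\sigma=1$ throughout.

\section{Properties of the self-consistent equations}\label{sm:prop}
Averaging $x=g(\omega-\Gamma xA)$ gives $1=\omega A-\Gamma AB$, that is,
\begin{equation}
\omega=\frac1A+\Gamma B.\label{s:jouk}
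\end{equation}

\subsection{Non-negative correlation}\label{sm:pos}
Let $\Gamma\ge0$, and let $x$ take finitely many values, as it does in any network. For large $\omega$,
\begin{equation}
A=\sum_{j\ge0}\av{x^{j+1}}\frac{(\Gamma A)^j}{\omega^{j+1}},\qquad
B=\sum_{j\ge0}\av{x^{j+2}}\frac{(\Gamma A)^j}{\omega^{j+1}},\qquad
\av{g^2}=\sum_{j\ge0}(j+1)\av{x^{j+2}}\frac{(\Gamma A)^j}{\omega^{j+2}}.\label{s:series}
\end{equation}
By iteration, these three functions are power series in $1/\omega$ whose coefficients are non-negative and non-decreasing in every moment of $x$. Each $g(x)$ also has non-negative coefficients. Define $\alpha$ as the infimum of the $\lambda>0$ at which the series converge and $q(\lambda)<1$.

As $\lambda\downarrow\alpha$, the bound $q<1$ keeps every $g(x)$ finite, so $\Gamma xA(\alpha)<\alpha$. We claim that $q(\alpha)=1$. The derivative of $A-\av g$ with respect to $A$ is $1-\Gamma q>0$, so $A$ continues analytically through $\alpha$. By Pringsheim's theorem, the series then converge slightly below $\alpha$. Thus $q(\alpha)<1$ would contradict the definition of $\alpha$.

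Positivity of the coefficients gives, for $|\omega|>\alpha$,
\begin{equation}
q(\omega)\le q(|\omega|)\le\frac{\alpha^2}{|\omega|^2},\qquad |\omega-\Gamma xA|\ge|\omega|-\alpha.\label{s:posbound}
\end{equation}
Hence $\alpha$ is the rightmost point of the boundary.

\subsection{Negative correlation}\label{sm:neg}
Let $t=-\Gamma\in(0,1)$ and $\re\omega>0$. Here $\gamma$ may be any distribution of unit mean and bounded support. The map $A\mapsto\av{x/(\omega+txA)}$ takes values with $\re A>0$ and $|A|\le1/\re\omega$ whenever its argument has non-negative real part. It sends the half-disc $\{\re A>0,\ |A|<2/\re\omega\}$ into a compact subset of itself. By the Schwarz--Pick lemma, it has a unique fixed point there, which is analytic in $\omega$. Note that
\begin{equation}
|g|\le\frac{x}{\re\omega},\qquad |g|\le\frac1{t\re A}.\label{s:g}
\end{equation}
On each half-plane $\re\omega\ge c>0$, the functions $A$, $B$ and $q$ vanish at infinity.

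For real $\omega\downarrow0$ we have $A/\omega\to\infty$. Indeed, if $A/\omega$ stayed bounded along a sequence, then $A=\av g$ would be at least of order $1/\omega$. Thus $tAg\to1$ for every $x>0$, and $tq=\av{(tAg)^2}/\av{tAg}\to1$. It follows that $q=1$ has a positive real solution. The maximum
\begin{equation}
\alpha=\max\{\re\omega:\ q(\omega)\ge1\}>0
\end{equation}
is therefore attained, at a point where $q=1$.

Let $h_\pm=\av{x^{\pm1}|g|^2}$. Averaging $g=|g|^2(\bar\omega/x+t\bar A)$, with and without a factor of $x$, we obtain
\begin{equation}
(1-tq)\re A=h_-\re\omega,\qquad(1+tq)\im A=-h_-\im\omega,\qquad B=q\bar\omega+th_+\bar A.\label{s:id}
\end{equation}
In particular, $tq<1$.

Finally, suppose that a sequence of distributions with uniformly bounded supports converges weakly to $\gamma$. By uniqueness of the fixed point, $A$, $B$ and $q$ converge uniformly on each half-plane $\re\omega\ge c>0$. By analyticity of $A$, their derivatives converge locally uniformly. Consequently $\limsup\Lambda\le\Lambda[\gamma]$. A low value of $\Lambda$ found for a continuous distribution is therefore also achieved, to any accuracy, by networks.

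\section{Bounds at fixed heterogeneity}\label{sm:fixed}
\subsection{The universal bound}\label{sm:univ}
First consider the reference distribution, for which $x=m$ with probability $1/m$ and $x=0$ otherwise. Here $B=mA$, $q=m|A|^2$ and $\omega=1/A+\Gamma mA$. The edge is at $A=1/\sqrt m$. There is an outlier to its right, at $A=1/(m\mu)$, exactly when $\mu\sqrt m>1$. Thus $\Lambda=\Lambda_0(m\mu,\sqrt m)$. For $\Gamma=0$, the same formulae hold for every distribution.

Let $\Gamma>0$. Jensen's inequality for the probability weights $x\gamma(x)$ gives $\av{x^{j+1}}\ge m^j$, with equality for the reference distribution. By Eqs.~\eqref{s:series}, $q(\lambda)$ and $B(\lambda)$ are at least their reference values for real $\lambda>\alpha$. Hence $\alpha\ge(1+\Gamma)\sqrt m$. If the reference outlier $\lambda_*$ exists and exceeds $\alpha$, then $\mu B(\lambda_*)\ge1$. Since $B\to0$ at infinity, $\mu B=1$ has a root $\lambda\ge\lambda_*$. This proves the first of Eqs.~\eqref{eq:univ}.

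Also, $\Gamma xA(\alpha)<\alpha$ and $A(\alpha)\ge1/\alpha$ give $\alpha^2>\Gamma x_{\max}$. One can make $x_{\max}$ arbitrarily large at fixed $s>0$, so $\Lambda$ is unbounded.

Now let $\Gamma=-t<0$. The Cauchy--Schwarz inequality gives $h_+h_-\ge q^2$ and $|B|^2\le mq$. From Eqs.~\eqref{s:id},
\begin{equation}
\re B=\Big(q+\frac{th_+h_-}{1-tq}\Big)\re\omega\ge\frac{q}{1-tq}\re\omega.\label{s:key}
\end{equation}
Where $q=1$, this gives $\re\omega\le(1-t)\sqrt m$. At an outlier, real or not, we have $B=1/\mu$ and $q<1$. Eq.~\eqref{s:key} then requires $\mu>0$, and $|B|^2\le mq$ requires $q\ge1/(m\mu^2)$. Outliers to the right of the bulk therefore occur only if $\mu\sqrt m>1$, and they satisfy
\begin{equation}
\re\omega\le\frac{1/q-t}{\mu}\le m\mu-\frac t\mu.
\end{equation}
This completes the proof of Result 2. From here until Section~\ref{sm:conv}, we take $\Gamma=-t<0$.

\subsection{Adding hubs}\label{sm:hub}
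Suppose that $\Lambda[\gamma]<\lambda_0$. Give a fraction $w$ of the nodes the scaled degree $x_h$, and multiply the other degrees by $\theta=(1-wx_h)/(1-w)$. This preserves the mean. Choose $w=O(x_h^{-2})$ so that $s^2$ increases by exactly $\delta$. Then $wx_h^2\to\delta$ as $x_h\to\infty$.

We claim that the new distribution has $\Lambda<\lambda_0$ for large $x_h$, provided that $\delta<\lambda_0^2$ and $|\mu|\delta<\lambda_0$. Otherwise, along a sequence $x_h\to\infty$, there are points $\omega$ with $\re\omega\ge\lambda_0$ at which $q\ge1$ or $\mu B=1$. Passing to a subsequence, we have two cases.

If $|\omega|\to\infty$, only the hubs contribute in the limit. Eqs.~\eqref{s:g} give $q\le\delta/\lambda_0^2+o(1)$ and $|B|\le\delta/\lambda_0+o(1)$, which is a contradiction.

If $\omega$ converges, the hubs contribute at most $wx_h/\lambda_0\to0$ to $A$. So $A$ tends to its value for $\gamma$, which has positive real part. By Eqs.~\eqref{s:g}, $g(x_h)$ is bounded, and the contributions of the hubs to $q$ and $B$ vanish too. This contradicts $\Lambda[\gamma]<\lambda_0$.

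The permitted step $\delta$ depends only on $\lambda_0$ and $\mu$. Repeating it, we can increase $s^2$ by any amount while keeping $\Lambda<\lambda_0$. This proves Result 3(a).

To obtain Eq.~\eqref{eq:osc}, apply a single step with arbitrary $\delta=s^2$ to the homogeneous network. On the real axis, the second case above and the bound $q\le m/\omega^2$ show that the edge is at most $1-t+o(1)$. Now take $\omega=\eta+i\sqrt{tx_h}$ with $\eta>0$, and let $b=g(x_h)/x_h$, so that $|b|\le1/\eta$ and $\re b>0$. Then $A=1/\omega+wx_hb+O(x_h^{-3/2})$, and
\begin{equation}
1/b=\omega+tx_hA=2\eta+ts^2b+o(1).
\end{equation}
Thus $b$ tends to the positive root of this equation, and $q\to s^2b^2$. The limit exceeds one when $2\eta<(1-t)s$, as required.

\subsection{Large mean interaction}
Let $\mu\ge1$ and $\lambda=\mu-t/\mu$, and suppose that $\Lambda<\lambda$. Then $\mu B\ne1$ on $[\lambda,\infty)$, so $B(\lambda)<1/\mu$. For real $\omega$, $g$ increases with $x$, and hence $B\ge\av x\av g=A$. Eq.~\eqref{s:jouk} now gives $\lambda\ge1/B-tB>\mu-t/\mu$, a contradiction. So $\Lambda\ge\mu-t/\mu$ for every distribution. Equality holds at $s=0$, and Result 3(b) follows from Result 3(a).

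\subsection{The optimal dichotomous distribution}\label{sm:two}
Let $\lambda\le\alpha$ be a positive real solution of $q=1$. There, $g$ has mean $A\in(0,1]$ and variance $1-A^2$. The covariance $B-A$ of $x$ and $g$ is therefore at most $s\sqrt{1-A^2}$. Writing $A=(1+\tau^2)^{-1/2}$ with $\tau\ge0$, Eq.~\eqref{s:jouk} gives
\begin{equation}
\lambda\ge\frac{1+\tau^2-t-ts\tau}{\sqrt{1+\tau^2}}.
\end{equation}
The derivative of the right-hand side has the sign of $\tau^3+(1+t)\tau-ts$. Its minimum is thus at $\tau=T$, where it equals $L=\sqrt n\,\ell$. This proves Eq.~\eqref{eq:min}. Comparison with $\tau=0$ shows that $L<1-t$ for $s>0$.

Now let $s>0$ be small, so that $\ell>0$. The polynomial in Eq.~\eqref{eq:P} has $P(0)>0$ and $P(1)=-(n+t)^2T^2=-t^2s^2$. Its roots therefore satisfy $0<x_1<1<x_2$. The distribution of unit mean on these roots has variance $(1-x_1)(x_2-1)=s^2$. For $\omega=L$ and $A=n^{-1/2}$, the equation $P(x)=0$ is equivalent to
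\begin{equation}
g(x)=\frac{\sqrt n\,x}{n\ell+tx}=\frac{n+tx}{\sqrt n\,(n+t)}.
\end{equation}
The last expression has mean $n^{-1/2}$ and variance $T^2/n$. So this value of $A$ solves Eqs.~\eqref{eq:sc}, and $q(L)=1$.

It remains to exclude boundary points further to the right. As $s\to0$, the roots remain bounded and the distribution tends to the homogeneous one. By Section~\ref{sm:neg}, $q$ and its derivatives tend to those of the homogeneous solution $q_0$, which satisfies
\begin{equation}
\frac{q_0\,\omega_x^2}{(1-tq_0)^2}+\frac{q_0\,\omega_y^2}{(1+tq_0)^2}=1,\qquad\omega=\omega_x+i\omega_y.
\end{equation}
Since $L\to1-t$, any rightmost boundary point tends to $\omega=1-t$. In a fixed neighbourhood of that point, $\partial q/\partial\omega_x<0$ and $\partial^2q/\partial\omega_y^2<0$ for small $s$. Also, $q$ is even in $\omega_y$. Hence $q(\omega)\le q(\omega_x)<q(L)=1$ in this neighbourhood whenever $\omega_x>L$, and so $\alpha=L$. By Section~\ref{sm:univ}, there are no outliers beyond $\alpha$ if $\mu\sqrt m\le1$. Together with Result 3(a), this proves Result 3(c).

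\section{Optimising over all degree distributions}\label{sm:opt}
For $\mu\le0$ we have $\Lambda=\alpha$, by Eq.~\eqref{s:key}. For other values of $\mu$, we still have $\Lambda\ge\alpha$.

\subsection{The lower bound}\label{sm:kk}
The argument uses the gain--phase relation of control theory \cite{bode}. Let
\begin{equation}
\kappa=\frac{1-t}{1+t},\qquad c=\frac{\alpha}{\kappa}-\alpha=\frac{2t\alpha}{1-t},\qquad f(\omega)=\ln A(\omega)+\ln(\omega+c).
\end{equation}
With principal branches, $f$ is analytic for $\re\omega>0$ and real on the real axis. It is $O(1/\omega)$ at infinity in $\re\omega\ge\alpha$. On the line $\omega=\alpha+iy$ we have $q\le1$. For $y>0$, Eqs.~\eqref{s:id} therefore give
\begin{equation}
\tan(-\arg A)=\frac{1-tq}{1+tq}\,\frac y\alpha\ge\frac{\kappa y}{\alpha}=\tan\arg(\omega+c).
\end{equation}
So $\im f\le0$ on this half-line. By the maximum principle, $\im f\le0$ throughout the quadrant $\re\omega\ge\alpha$, $\im\omega\ge0$. The Kramers--Kronig relation now yields
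\begin{equation}
f(\lambda)=-\frac2\pi\int_0^\infty\im f(\lambda+iy)\,\frac{dy}{y}\ge0\qquad\text{for real }\lambda\ge\alpha.\label{s:kk}
\end{equation}
At $\lambda=\alpha$, this says that $A(\alpha)\ge\kappa/\alpha$. But $A(\alpha)^2\le q(\alpha)\le1$. Hence $\alpha\ge\kappa$, which is the lower bound in Eq.~\eqref{eq:opt}.

\subsection{The quartic law}
Let $S(v)$ be the average of $1/(v+y)$ over the centred semicircular distribution of $y$ with unit variance. It satisfies $S+1/S=v$. Taking imaginary parts shows that the average of $|v+y|^{-2}$ is $|S|^2/(1-|S|^2)$. This extends to real $v$ outside the support by continuity.

Put $\xi_0=r+1/r$. Since $S(\xi_0)=r$, the variable $x=1/(r\xi)$ has $\av x=1$ and $\av{x^2}=1/(1-r^2)=1+s^2$. With $\zeta=r\omega$, we have $g=1/(\zeta\xi+tA)$, so $\zeta A=S(\xi_0+tA/\zeta)$. It follows that
\begin{equation}
\frac1A+(\zeta^2-t)A=\xi_0\zeta,\qquad q=\frac{|A|^2}{1-|\zeta A|^2}.
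\end{equation}
Write $V=1+|\zeta|^2$ and $Z=\zeta^2-t$. Where $q=1$, we have $|A|^2=1/V$, and so $V\bar A+ZA=\xi_0\zeta$. Combining this equation with its conjugate gives $(V^2-|Z|^2)\bar A=\xi_0(\zeta+t\bar\zeta)$. Therefore
\begin{equation}
(V^2-|Z|^2)^2=\xi_0^2\,V|\zeta+t\bar\zeta|^2.
\end{equation}
Here $V^2-|Z|^2=1-t^2+2(1+t)\zeta_x^2+2(1-t)\zeta_y^2$. Expanding, one finds
\begin{equation}
(V^2-|Z|^2)^2-4V|\zeta+t\bar\zeta|^2=\big[(1-t)^2-4t\zeta_x^2\big]\big[(1+t)^2+4t\zeta_y^2\big].
\end{equation}
Since $\xi_0^2-4=1/[s^2(1+s^2)]$, we arrive at Eq.~\eqref{eq:quartic}. Its right-hand side is non-negative, so $\alpha\le(1-t)/(2r\sqrt t)$. Letting $r\to1$, and comparing with the homogeneous network, we obtain the upper bound in Eq.~\eqref{eq:opt}.

\subsection{Weak correlations: lower bound}
Let $t\to0$, and take any distributions with $\alpha\le1-t$. By Section~\ref{sm:kk}, $\alpha\to1$, $A(\alpha)\to1$, $c\le2t$ and $c/t\to2$. Set $y=t^2x$ and $\omega=\Omega/\sqrt t$. Define a measure $\rho_t$ by $\int\varphi\,d\rho_t=\sqrt t\av{x^2\varphi(y)}$. Then
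\begin{equation}
B=\Omega\int\frac{d\rho_t(y)}{\Omega^2+y\,\omega A},\qquad f=\ln\frac{\omega+c}{\omega+tB}.
\end{equation}
For real $\omega\ge\alpha$, Eq.~\eqref{s:kk} gives $B\le2$. As $\omega A\le1$, it follows that $\rho_t([0,Y])\le4\sqrt Y$ for $Y\ge t$. Along a subsequence, $\rho_t$ therefore converges to a measure $\rho$ when tested against continuous functions that are $O(1/y)$ at infinity.

Fix $\Omega$ in the open first quadrant. We have $1-\omega A=\av{x\cdot txA/(\omega+txA)}$. Nodes with $y\le\delta$ contribute at most $\delta/(\re\Omega)^2$ to this average. For the others, the second factor is at most $1+|\Omega|/\re\Omega$ in modulus, and their total contribution to $\av x$ is $O(t^{3/2})$. Thus $\omega A\to1$, and
\begin{equation}
t^{-3/2}f\to\frac2\Omega-\int\frac{d\rho}{\Omega^2+y}=\int\frac{d\rho_0-d\rho}{\Omega^2+y},\qquad d\rho_0=\frac{2\,dy}{\pi\sqrt y}.
\end{equation}
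The imaginary part of the limit is non-positive whenever $\im\Omega^2>0$. By Stieltjes inversion, $\rho\le\rho_0$.

Now set $\omega=\alpha$. Then $1/A-tA\ge1-t+(1-A^2)/2$ and $1-A^2\ge\av{(g-A)^2}$. Moreover, $B-A=\av{(x-x_0)(g-A)}$ for any constant $x_0$. We choose $x_0=\alpha A/(1-tA^2)$, for which $x-x_0=(g-A)(\alpha+txA)/(1-tA^2)$. Eq.~\eqref{s:jouk} then gives
\begin{equation}
\alpha-(1-t)\ge\av{(g-A)^2\Big[\frac12-\frac{t\alpha+yA}{1-tA^2}\Big]}.
\end{equation}
The square bracket is negative only for $y>1/2-o(1)$. There, $t(g-A)\to1$ uniformly. Discarding the positive part of the average, we find
\begin{equation}
\liminf\frac{\alpha-(1-t)}{t^{3/2}}\ge-\int_{1/2}^\infty\frac{y-1/2}{y^2}\,d\rho_0=-\frac{8\sqrt2}{3\pi}.\label{s:const}
\end{equation}

\subsection{Weak correlations: upper bound}
Fix a small $\delta>0$. Place hubs with density $(1-\delta)(2/\pi)\sqrt t\,x^{-5/2}$ on $1/2\le t^2x\le1/\delta$. They have total weight $w=O(t^{7/2})$ and contribute $v=O(t^{3/2})$ to $\av x$. Give all other nodes the scaled degree $\theta=(1-v)/(1-w)$. Then $m=O(t^{-1/2})$.

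Let $\omega$ be a rightmost boundary point, so that $q=1$ and $\re\omega\ge\kappa$. We have $|tB|\le t\sqrt m=O(t^{3/4})$. Write $\omega+txA=A(\tilde\omega^2+tx)$, where $\tilde\omega^2=\omega(\omega+tB)$ and $\tilde\omega=\omega+O(t^{3/4})$. The contribution of the hubs to $q$ is at most
\begin{equation}
\frac{1-\delta}{|A|^2}\,\frac2\pi\int_0^\infty\frac{\sqrt{t/x}\,dx}{|\tilde\omega^2+tx|^2}
=\frac{1-\delta}{|A\tilde\omega|^2\re\tilde\omega}\le1-\delta+o(1).
\end{equation}
Hence $g_\theta=g(\theta)$ satisfies $|g_\theta|^2\ge\delta-o(1)$. So $\omega$ is bounded, and $A=1/(\omega+tB)$ stays away from zero.

The hubs then have $g=[1+O(t)]/(tA)$. It follows in turn that $A=g_\theta+O(t^{5/2})$, that $|A|\to1$, and that $|g_\theta|^2=1-w/t^2+o(t^{3/2})$. Since $\omega=\theta(1/g_\theta-tA)$, we conclude that
\begin{equation}
\alpha\le\theta\Big(\frac1{|g_\theta|}-t|g_\theta|\Big)+o(t^{3/2})=1-t-v+\frac{w}{2t^2}+o(t^{3/2}).
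\end{equation}
Finally, $v-w/(2t^2)=(1-\delta)t^{3/2}\int_{1/2}^{1/\delta}(y-1/2)y^{-2}d\rho_0$. As $\delta\to0$, this matches Eq.~\eqref{s:const}, which proves Eq.~\eqref{eq:weak}.

\section{Convergence of the leading eigenvalue}\label{sm:conv}
Here $\Gamma$ has either sign. The quantities $A$, $B$, $q$ and $\alpha$ refer to $\gamma_N$, and $\omega_*$ is a rightmost boundary point. We write w.h.p. for `with probability tending to one'. Positive constants $c$ and $C$ do not depend on $N$.

\subsection{Preliminaries}
W.h.p., all $|u_{ij}|\le\ln N$, and we condition on this event. The pairs remain independent and symmetric, with bounded density. Their covariances change by less than any power of $N$, which is negligible below.

Let $J$ be the adjacency matrix, $\mathbf x=(x_i)$ and $D=\operatorname{diag}(x_i)$. By the Chernoff and matrix Bernstein inequalities \cite{tropp}, w.h.p. every node with $x_i>0$ has degree at least $p/(2K)$, and
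\begin{equation}
\|J-p\,\mathbf x\mathbf x^T/N\|\le p^{2/3}.\label{s:adj}
\end{equation}
Therefore
\begin{equation}
a=z+\mu\,\mathbf x\mathbf x^T/N+E,\qquad z_{ij}=J_{ij}u_{ij}/\sqrt p,\qquad\|E\|\le|\mu|p^{-1/3}.\label{s:dec}
\end{equation}
For $i\ne j$, we have $\E z_{ij}^2=x_ix_j/N$ and $\E z_{ij}z_{ji}=\Gamma x_ix_j/N$. Also, $z$ has the same distribution as $\Sigma z\Sigma$, where $\Sigma$ is a diagonal matrix of independent random signs.

We use the following combination of two known theorems \cite{bvh,bcsv}. Let $X$ be a self-adjoint $d\times d$ matrix, equal to a deterministic $X_0$ plus a sum of independent centred self-adjoint matrices of norm at most $b$. Write the Gaussian matrix with the same mean and covariance as $X_0+\sum_kX_k\xi_k$, with independent standard Gaussians $\xi_k$. Define $X_{\rm free}$ by replacing the $\xi_k$ by free semicircular operators. Let $\varsigma^2=\|\E(X-X_0)^2\|$, and let $v^2$ be the norm of the covariance matrix of the entries. Then, with probability at least $1-(d+1)e^{-\tau}$, the Hausdorff distance between the spectra of $X$ and $X_{\rm free}$ is at most
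\begin{equation}
C\big[(v\varsigma)^{1/2}(\ln d)^{3/4}+v\tau^{1/2}+b^{1/3}\varsigma^{2/3}\tau^{2/3}+b\tau\big].
\end{equation}

We apply this to the $2N\times2N$ matrix with off-diagonal blocks $\omega-z$ and $(\omega-z)^\dagger$. Here $\varsigma=O(1)$, $v=O(N^{-1/2})$ and $b=O(p^{-1/2}\ln N)$. Take $\tau=\ln^2N$ and $\beta=\epsilon/7$. Then, w.h.p., $\|z\|=O(1)$ and
\begin{equation}
s_{\min}(\omega-z)=s_{\min}(\omega-z_{\rm free})+O(N^{-\beta}).\label{s:free}
\end{equation}
Here $s_{\min}$ is the reciprocal of the norm of the inverse, or zero if there is no inverse. Both sides are Lipschitz in $\omega$, so a union bound over a grid makes Eq.~\eqref{s:free} uniform on bounded sets.

\subsection{The free operator}
Add diagonal entries to the Gaussian model, complex if necessary, so that $\E|z_{ij}|^2=x_ix_j/N$ and $\E z_{ij}z_{ji}=\Gamma x_ix_j/N$ also for $i=j$. This changes $z_{\rm free}$ by $O(N^{-1/2})$ in norm. Write this Gaussian model as $\sum_kM_k\xi_k$.

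We use the Fock-space method of Ref.~\cite{lehner}. Represent the semicircular operators as $c_k+c_k^\dagger$, where $c_kc_l^\dagger=\delta_{kl}$ and each $c_k$ annihilates the vacuum. Then $z_{\rm free}=U+W$, with $U=\sum_kM_k\otimes c_k^\dagger$ and $W=\sum_kM_k\otimes c_k$. For any diagonal matrix $F$, the covariances give
\begin{equation}
WFU=\Gamma\av{xF}D,\qquad U^\dagger FU=WFW^\dagger=\av{xF}D,
\end{equation}
where $\av{xF}=N^{-1}\sum_ix_iF_{ii}$. With $G=(\omega-\Gamma AD)^{-1}$, we have $\av{xG}=A$. The first identity then yields the factorisation
\begin{equation}
\omega-z_{\rm free}=(1-WG)\,G^{-1}(1-GU).
\end{equation}
By induction, the other two give, for $j\ge1$,
\begin{equation}
[(GU)^j]^\dagger(GU)^j=(WG)^j[(WG)^j]^\dagger=\av{x|G|^2}q^{j-1}D.\label{s:pow}
\end{equation}
If $q<1$, the outer factors can be inverted by geometric series. The resolvent of $z_{\rm free}$ is then bounded in terms of $K$, $\|G\|$ and $1/(1-q)$, and its vacuum expectation is $G$.

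Conversely, apply the resolvent to the vacuum at a node with $x_i>0$. The result is a sum of orthogonal terms, one for each power of $GU$. By Eq.~\eqref{s:pow}, its squared norm diverges as $q\uparrow1$. Thus $\omega_*$ is in the spectrum of $z_{\rm free}$. In particular, $\omega_*$ is bounded, and w.h.p.
\begin{equation}
s_{\min}(\omega_*-z)=O(N^{-\beta}).\label{s:small}
\end{equation}

It suffices to prove Result 1 along a further subsequence of any given subsequence. We may therefore assume that $\gamma_N$ converges weakly and that $\alpha\to\alpha_\infty$. Our lower bounds show that $\alpha_\infty>0$. By Montel's theorem, we may also assume that $B\to B_\infty$ locally uniformly on $\re\omega>\alpha_\infty$.

For fixed $\eta>0$, both $\|G\|$ and $1/(1-q)$ are uniformly bounded on $\re\omega\ge\alpha_\infty+\eta$ for large $N$. For $\Gamma\ge0$, this follows from Eqs.~\eqref{s:posbound}. For $\Gamma<0$, we have $\|G\|\le1/\re\omega$. The limiting $q$ is subharmonic, is at most one on $\re\omega\ge\alpha_\infty$, and vanishes at infinity. It is therefore strictly below one in the open half-plane. Hence, w.h.p., $\|(\omega-z)^{-1}\|=O(1)$ on $\re\omega\ge\alpha_\infty+\eta$.

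\subsection{Outlier eigenvalues}
By Eq.~\eqref{s:dec}, the eigenvalues of $a$ in this half-plane are the zeros of $1-\mu\mathbf x^T(\omega-z-E)^{-1}\mathbf x/N$. Dropping $E$ changes this function by $o(1)$.

The expansion of $\mathbf x^T(\omega-z)^{-1}\mathbf x/N$ at infinity has coefficients $\mathbf x^Tz^j\mathbf x/N$. Replace $z$ by $\Sigma z\Sigma$ and average over the signs. Each coefficient then has mean $N^{-1}\operatorname{Tr}D^2z^j$ and variance $O(\|z\|^{2j}/N)$. By Wigner's moment method, this trace differs by $o(1)$ in probability from its value for $z_{\rm free}$. Indeed, as $p\to\infty$, only walks that cross each link of a tree once in each direction contribute. The free values are the coefficients of $N^{-1}\operatorname{Tr}D^2G=B$.

Vitali's theorem now shows that $\mathbf x^T(\omega-z)^{-1}\mathbf x/N\to B_\infty$ locally uniformly on $\re\omega>\alpha_\infty$, in probability. Note that $B_\infty$ vanishes at infinity. Suppose that $1-\mu B_\infty$ has zeros in this half-plane. By Hurwitz's theorem, both $\max_i\re\lambda_i$ and $\Lambda[\gamma_N]$ tend to the largest of their real parts, and we are done.

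Suppose from now on that it has none. Then $\Lambda[\gamma_N]\to\alpha_\infty$ and $\max_i\re\lambda_i\le\alpha_\infty+o(1)$. It remains to find an eigenvalue near $\omega_*$. The resolvent $R(\omega)=(\omega-a)^{-1}$ satisfies, w.h.p.,
\begin{equation}
\|R(\omega)\|=O(1)\ \text{ on compact subsets of }\re\omega>\alpha_\infty,\qquad\|R(\omega_*)\|\ge cN^{\beta}.\label{s:two}
\end{equation}
The first statement follows from the Sherman--Morrison formula. For the second, let $\mathbf v$ be a unit vector that realises Eq.~\eqref{s:small}. The corresponding vector for $\Sigma z\Sigma$ is $\Sigma\mathbf v$, and the average of $|\mathbf x^T\Sigma\mathbf v|^2$ over the signs is at most $K^2$. W.h.p., the rank-one term in Eq.~\eqref{s:dec} therefore maps this vector to one of norm $O(N^{-1/4})$.

\subsection{A polynomial bound on the resolvent}
We next show that, for each $\omega$ in a compact set not containing zero,
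\begin{equation}
\mathrm{Prob}\big(\|R(\omega)\|>N^C\,\big|\,J\big)\le1/N\label{s:poly}
\end{equation}
whenever $J$ satisfies Eq.~\eqref{s:adj} and the degree bound before it. Nodes with $x_i=0$ decouple, and we discard them. The determinant $\Delta=\det(\omega-a)$ is a non-zero polynomial in the weights, so $R$ exists almost surely.

\emph{Step 1: minors.} For directed links $e=(i_e,j_e)$, define $H_{ee'}=R_{j_ei_{e'}}$. If $S$ is a set of directed links, the principal minor $\det H_S$ equals $\pm\partial_S\Delta/\Delta$, where $\partial_S$ differentiates once with respect to each weight in $S$. The function $\partial_{S\setminus e}\Delta$ is affine in the weight $a_e$, with slope $\partial_S\Delta$. So $|\partial_S\Delta|>N^{C}|\partial_{S\setminus e}\Delta|$ requires $a_e$ to lie within $N^{-C}$ of a point fixed by the other weights. By the density bound, this has probability $O(N^{-C}\sqrt p\ln N)$.

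Fix an integer $d_0$, take $C$ large, and use a union bound. With probability at least $1-1/N$, we obtain $|\det H_S|\le N^{C|S|}$ for all $|S|\le d_0$.

\emph{Step 2: cycles.} For a matrix $Y$ of order at most $d_0$, let $\vartheta$ be the largest geometric mean of the moduli of its entries along a cycle. We claim that
\begin{equation}
\vartheta\le C(d_0)\max_S|\det Y_S|^{1/|S|}.
\end{equation}
(An algebraic form of this fact is in Ref.~\cite{lin}.) We may normalise so that $\vartheta=1$. Let $d_i$ be the largest product of moduli along a path starting at $i$, with the empty path counting as one. Then $|Y_{ij}|d_j\le d_i$. A diagonal similarity, which preserves cycle products and principal minors, thus makes all entries at most one in modulus.

Such matrices with $\vartheta=1$ form a compact set, so it suffices to show that each has a non-zero principal minor. Take a shortest cycle with non-zero product. Any other non-zero entry among its indices would create a shorter one. The minor on these indices is therefore that product, up to sign. This proves the claim.

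Closed walks decompose into cycles. On the event of Step 1, the product of entries of $H$ along any closed walk of length at most $d_0$ is thus bounded by a fixed power of $N$.

\emph{Step 3: large entries.} There is a permutation $\pi$ with $|R_{l\pi(l)}|\ge N^{-4}$ for all $l$. Otherwise, Hall's theorem gives a block of smaller entries whose numbers of rows and columns sum to more than the order of $R$. Counting dimensions, we find a unit vector supported on those columns whose image is supported on those rows. The image has norm at most $N^{-3}$, which contradicts $\|\omega-a\|\le N^2$.

\emph{Step 4: expansion.} Let $\mathcal N(S)$ be the set of neighbours of a set of nodes $S$, and let $1_S$ be the indicator vector of $S$. By the Cauchy--Schwarz inequality and Eq.~\eqref{s:adj},
\begin{equation}
|\mathcal N(S)|\ge\frac{[p|S|/(2K)]^2}{\|J1_S\|^2}\ge c\min\{N,\,p^{2/3}|S|\}.
\end{equation}
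Eq.~\eqref{s:adj} also shows that any two sets of size at least $cN$ are joined by a link.

Given nodes $i$ and $k$, iterate $S\mapsto\pi(\mathcal N(S))$ from $\{k\}$, and iterate $S\mapsto\pi^{-1}(\mathcal N(S))$ from $\{i\}$. After $O(1/\epsilon)$ steps, the two sets are joined by a link. So there are links $(k,l_1),(\pi(l_1),l_2),\dots,(\pi(l_j),i)$, with $j+1\le d_0$ for a $d_0$ that depends only on $\epsilon$. The product of entries of $H$ around these links is
\begin{equation}
R_{l_1\pi(l_1)}\cdots R_{l_j\pi(l_j)}\,R_{ik}.
\end{equation}
Steps 2 and 3 now bound every $|R_{ik}|$ by a fixed power of $N$. This proves Eq.~\eqref{s:poly}.

\subsection{An eigenvalue near the edge}
We finish with a maximum-principle argument of the kind used to deduce resonances from quasimodes \cite{tz}. Fix a small $\delta>0$, and consider the disc of radius $4\delta$ about $\omega_*$. By Eq.~\eqref{s:poly}, Fubini's theorem and Markov's inequality, the part $\mathcal B$ of this disc on which $\|R\|>N^C$ has area at most $N^{-1/2}$ w.h.p. We work on this event and on those above, and suppose that the disc contains no eigenvalue.

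Let $M\ge1$ be a constant bound for $\|\omega-a\|$ on the disc. The function $N\ln M-\ln|\det(\omega-a)|$ is non-negative and harmonic there, and it is at least $\ln\|R\|$. It is $O(N\ln N)$ outside $\mathcal B$. By Harnack's inequality, it is $O(N\ln N)$ on the whole disc of radius $3\delta$.

The function $\psi=\max\{\ln\|R\|-C\ln N,0\}$ is subharmonic and vanishes outside $\mathcal B$. By the mean value inequality, its value at a point is at most $O(N^{-1/2})$ times its supremum within distance $\delta/3$. Applying this three times gives $\psi=O(N^{-1/2}\ln N)$ on the disc of radius $2\delta$. Thus $\ln\|R\|\le C\ln N+1$ there.

Now consider the domain $\{|\omega-\omega_*|<\delta,\ \re\omega<\alpha+\eta\}$. On its straight side, $\ln\|R\|=O(1)$ by Eqs.~\eqref{s:two}. The harmonic measure of its curved side, seen from $\omega_*$, tends to zero with $\eta$. Fix $\eta$ so that this measure is below $\beta/(2C)$. Subharmonicity then gives
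\begin{equation}
\ln\|R(\omega_*)\|\le\tfrac12\beta\ln N+O(1),
\end{equation}
which contradicts Eqs.~\eqref{s:two}. So, w.h.p., there is an eigenvalue within $4\delta$ of $\omega_*$. Since $\delta$ was arbitrary, Result 1 follows.

\end{document}
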